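\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}

\title{Uniqueness in the Markov spectrum above 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The uniqueness conjecture of Frobenius says that each element of the Markov spectrum below $3$ comes from a single class of binary quadratic forms. We study the same question above $3$, for forms that attain their minima, and find a phase transition. Let $t$ lie in a gap of the spectrum between $3$ and $t_1=3.334384\ldots$ Then the values below $t$ that come from several classes form a set of smaller Hausdorff dimension than the spectrum below $t$. Moreover, almost all integral forms with value below $t$ are determined by their discriminant and minimum, with a power saving. In the supercritical range uniqueness fails on a set of positive measure. We also show that exceptions of unbounded multiplicity occur arbitrarily close to $3$.
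\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we ask how far beyond Markov's discrete spectrum a quadratic form is still determined by its Markov value.

\medskip
\noindent{\bf Markov values and their multiplicities.}
By a \emph{form} we mean a real binary quadratic form $f$ with discriminant $\Delta(f)>0$ whose \emph{Markov minimum} $m(f)=\inf_{\Z^2\setminus\{0\}}|f|$ is positive.

\begin{definition}
The \emph{Markov value} of $f$ is $\lambda(f)=\sqrt{\Delta(f)}/m(f)$. The set $M$ of all Markov values is the \emph{Markov spectrum}.
\end{definition}

Two forms belong to the same \emph{class} if they differ by a substitution in $\mathrm{GL}(2,\Z)$ and a nonzero real factor. Adapting a term of \cite{KvS}, we call a form \emph{extremal} if it attains its Markov minimum. Integral forms are extremal, and every element of $M$ is the value of an extremal form \cite{CF}.

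\begin{definition}
An element of $M$ is \emph{simple} if it is the value of exactly one class of extremal forms, and \emph{multiple} otherwise. Denote by $E$ the set of multiple values.
\end{definition}

\noindent{\bf Some history and background.}
The conjecture of G.~Frobenius \cite{Fro} is equivalent to the statement that $E$ has no element below $3$. It is open; see the book \cite{Aig}, and \cite{TZ} for a recent numerical verification. O.~Karpenkov and M.~van-Son \cite{KvS} built trees of generalised Markov numbers in the spectrum above $3$. They raised the uniqueness question for these trees and found a tree with repeated numbers.

Such trees are countable, whereas the spectrum above $3$ is a fractal. Write $\dim$ for Hausdorff dimension. Let $D(t)$ be the dimension of the set of roots of $f(x,1)$, where $f$ runs over the forms with $\lambda(f)\le t$. C.G.~Moreira \cite{Mor} proved that $D$ is continuous and that
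\begin{equation}\label{eq:d}
d(t):=\dim\big(M\cap(-\infty,t)\big)=\min\{1,2D(t)\}.
\end{equation}
By the work of C.~Matheus, C.G.~Moreira, M.~Pollicott and P.~Vytnova \cite{MMPV}, we have $D(t)<1/2$ exactly when
$$t<t_1=3.334384\ldots$$
A Markov value is a difference of two roots, so \eqref{eq:d} says that below $t_1$ the passage from forms to values loses no dimension. This gives no bound on multiplicities, and is compatible with all of them being infinite. H.~Erazo, D.~Lima, C.~Matheus, C.G.~Moreira and S.~Vieira \cite{ELMMV} used linear forms in logarithms to prove almost injectivity for finite stages of special Cantor sets near $3$. We know of no earlier result on the multiplicity of a typical value below a given $t>3$.

\medskip
\noindent{\bf Main objectives of this paper.}
Our main result is the following dichotomy.

\begin{theorem}\label{thm:A}
$($i$)$ If $3<t<t_1$ and $t\notin M$, then
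$$\dim\big(E\cap(3,t)\big)<\dim\big(M\cap(3,t)\big).$$
Consequently, for every $t\in(3,t_1]$ the simple values in $(3,t)$ form a set of the full dimension $d(t)$.

$($ii$)$ If $D(t)>1/2$, then $E\cap(3,t)$ has positive Lebesgue measure.
\end{theorem}

The condition $t\notin M$ removes only a relatively closed null subset of $(3,t_1)$.

For integral forms the conjecture of Frobenius says that a primitive form with $\lambda(f)<3$ is determined by its discriminant and its minimum. Let the \emph{height} of a primitive integral form be the fundamental unit of the quadratic order of discriminant $\Delta(f)$.

\begin{theorem}\label{thm:B}
Let $3<t<t_1$ and $t\notin M$. There is $\eta>0$ with the following property. Of the $X^{d(t)+o(1)}$ classes of primitive integral forms with $\lambda(f)<t$ and height at most $X$, only $O(X^{d(t)-\eta})$ share their discriminant and Markov minimum with another class.
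\end{theorem}

On the other hand, uniqueness without exceptions fails immediately after $3$.

\begin{theorem}\label{thm:C}
Let $t>3$. For every $k$, some value in $(3,t)$ is shared by at least $2^k$ classes of integral forms. Moreover $\dim\big(E\cap(3,t)\big)>0$.
\end{theorem}

\begin{remark}
These theorems do not settle the conjecture of Frobenius itself. The values below $3$ are far fewer than our bounds on the exceptions.
\end{remark}

Theorems \ref{thm:A}(i) and \ref{thm:B} come from a bound for the nontrivial solutions of $x_1+x_2=x_3+x_4$ in a Cantor set of continued fractions. If the solutions had full dimension, then magnifying them would give uncountably many pairs of sumsets that coincide locally. Differentiating along this family gives a second equation. The two equations force a symmetry of the Cantor set, and we show that all its symmetries lie in $\PGL(2,\Z)$. Hence the four expansions agree in pairs on long stretches, and a direct count shows that this is rare. Magnification at a random scale follows M.~Hochman and P.~Shmerkin \cite{HS}, and the transversality estimate goes back to J.M.~Marstrand \cite{Mar}.

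\medskip
\noindent{\bf Organisation of the paper.}
Section~\ref{sec:cf} collects facts on continued fractions and Markov fractions. In Section~\ref{sec:graph} we study the graph of words with Markov value below $t$. Section~\ref{sec:uniq} states the bound for the equation above (Theorem~\ref{thm:key}) and proves the three theorems. The proof of Theorem~\ref{thm:key} is given in Section~\ref{sec:proofs}.

\section{Continued fractions and Markov fractions}\label{sec:cf}

In this section we fix notation and recall the classical results that we use.

\subsection{Words}
A \emph{word} is a finite sequence $w=(a_1,\dots,a_n)$ of positive integers. Write $\overline w$ for its reversal, $q(w)$ for its continuant, and $\beta(w)=[0;a_n,\dots,a_1]$. For the empty word, $q=1$ and $\beta=0$. We identify $w$ with the element
$$\xi\mapsto[0;a_1,\dots,a_{n-1},a_n+\xi]$$
of $\Gamma=\PGL(2,\Z)$, so that concatenation is composition. Put $I(w)=w([0,1])$. With $\varphi_\beta(\xi)=\xi/(1+\beta\xi)$ we have
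\begin{equation}\label{eq:word}
w(\xi)-w(0)=\frac{(-1)^n}{q(w)^2}\,\varphi_{\beta(w)}(\xi).
\end{equation}
Also $q(\overline w)=q(w)$ and $q(u)q(v)\le q(uv)\le2q(u)q(v)$.

\subsection{Perron Identity}
Classes of forms correspond to bounded two-sided sequences $(a_i)$ of positive integers, up to shift and reversal. These are the LLS sequences of \cite{KvS}. The sequence $(a_i)$ gives the form
\begin{equation}\label{eq:form}
(x-x_1y)\big(x+(a_0+x_2)y\big),
\end{equation}
where $x_1=[0;a_1,a_2,\dots]$ and $x_2=[0;a_{-1},a_{-2},\dots]$. For any form of the class, the two tails of the sequence are tails of the expansions of the two roots. The Perron Identity states that
$$\lambda(f)=\sup_i\lambda_i,\qquad \lambda_i=a_i+[0;a_{i+1},\dots]+[0;a_{i-1},\dots].$$
The form is extremal exactly when the supremum is attained. The set $M$ is closed, and $\lambda(f)\le\sqrt{12}$ exactly when all the $a_i$ are $1$ or $2$. For all this see \cite{CF}.

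Further, $\lambda(f)\le3$ exactly when the sequence is a balanced word in the two blocks $(1,1)$ and $(2,2)$; see \cite[Chapter 1]{CF} and \cite{Reu}. The finite balanced words are the factors of the mechanical words $\big(\lfloor (i+1)s+r\rfloor-\lfloor is+r\rfloor\big)_i$ with slope $s\in[0,1]$; see \cite[Chapter 2]{Lot}.

\subsection{Markov fractions}
By Markov's theorem, the classes with value below $3$ are represented by the forms
$$mx^2+(3m-2u)xy+(v-3u)y^2,\qquad u^2+1=vm,$$
attached to the Markov triples. Such a form has minimum $m$. The numbers congruent to $\pm u/m$ modulo $1$ are the \emph{Markov fractions}.

For a Markov fraction $\rho$ with denominator $m$, let $e=e_m$ be the smaller root of $m^2e(3-e)=1$. Then $m^2e<0.382$. The roots of the Markov form are $u/m-e$ and $u/m-3+e$. After a translation and a reflection we get
\begin{equation}\label{eq:markov}
|k-n(\rho+e)|\cdot|k-n(\rho+3-e)|\ge1\qquad\text{for }(k,n)\in\Z^2\setminus\{0\}.
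\end{equation}
The intervals $J_\rho=(\rho-e,\rho+e)$ are disjoint and cover $\Q$; see \cite[Corollary 4.17 and Lemma 4.18]{Spr}. Let $\E$ be the complement of their union.

\begin{lemma}\label{lem:E}
Let $c\in\E$. If $d=|c-k/n|\le3/2$, then $n^2d(3-d)\ge1$. Consequently
$$|k-nc|\cdot|k-n(c\pm3)|\ge1\qquad\text{for }(k,n)\in\Z^2\setminus\{0\},$$
so the form with roots $c$ and $c\pm3$ has Markov value at most $3$.
\end{lemma}

\begin{proof}
The endpoints of the intervals $J_\rho$ are dense in $\E$, so we may assume $c=\rho\pm e$. By symmetry let $k/n\ge\rho$. Then $d'=|k/n-\rho-e|\le d$ and $|k/n-(\rho+3-e)|\le3-d'$. By \eqref{eq:markov},
$$1\le n^2d'(3-d')\le n^2d(3-d).$$
The second claim is trivial if $n=0$, or if $k/n$ is farther than $3/2$ from both $c$ and $c\pm3$. Otherwise apply the first claim to the nearer of these two points.
\end{proof}

\section{The graph of admissible words}\label{sec:graph}

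In this section we show that one component of the graph of admissible words is larger than all the others, and we find its symmetries. From now on, except in Subsections \ref{ss:super} and \ref{ss:counter}, we fix
$$t=3+\tau,\qquad 3<t<t_1,\qquad t\notin M.$$
Implied constants may depend on $t$.

\subsection{The principal component}
Let $\Sigma_t$ be the set of sequences with Markov value at most $t$. Its finite factors are the \emph{admissible} words. Choose $\ell$ so large that a window of $\ell$ letters determines the central $\lambda_i$ with error smaller than the distance from $t$ to $M$. Consider the directed graph whose vertices and edges are the admissible words of lengths $\ell$ and $\ell+1$. Its two-sided infinite paths are exactly the elements of $\Sigma_t$. A \emph{component} is a strongly connected component that contains a cycle.

\begin{lemma}\label{lem:conn}
All sequences with Markov value at most $3$ are paths in one component. There is a closed path through $1^\ell$ and $2^\ell$ that is a concatenation of the blocks $(1,1)$ and $(2,2)$.
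\end{lemma}

\begin{proof}
Consider the analogous graph of balanced words of lengths $\ell$ and $\ell+1$. The factors of the mechanical words of a given slope span a strongly connected subgraph. Each factor persists under a small change of the slope. Since $[0,1]$ is connected, the whole graph is strongly connected. Now substitute the two blocks for the two letters.
\end{proof}

\begin{definition}
This component is called \emph{principal}. A word of length at least $\ell$ is \emph{principal} if it is a path in this component.
\end{definition}

The principal component is invariant under reversal. Let $K\subset[0.36,0.74]$ be the set of numbers whose expansions are infinite paths in the graph. Let $K_0\subset K$ correspond to the principal paths, and put $\delta=\dim K_0$. We write $K[v]=K\cap I(v)$ and $K_0[v]=K_0\cap I(v)$.

For any component $Z$, let $\delta_Z$ be the dimension of the corresponding subset of $K$. By Bowen's theory \cite{Bow}, this subset carries a shift-invariant probability measure that gives mass $\asymp q(w)^{-2\delta_Z}$ to $I(w)$ for each path $w$ in $Z$. In particular reversal does not change $\delta_Z$. For the principal component we denote this measure by $\mu$. It is comparable to the Hausdorff measure $\mathcal H^\delta$ on $K_0$.

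\begin{proposition}\label{prop:dom}
Let $\theta=\log2/\log(5/\tau)$. Every non-principal component $Z$ satisfies $\delta_Z\le\theta<\delta$.
\end{proposition}

The idea of placing a new continuation between two given ones is due to C.~Matheus and C.G.~Moreira \cite{MM}. The blocks in the second half of the proof are those of \cite{EGMR}.

\begin{proof}
\emph{The bound $\delta_Z\le\theta$.}
Replacing $Z$ by its reversal if necessary, we may assume that no path leads from $Z$ to the principal component. Fix a left-infinite path in $Z$, and let $P$ be the corresponding root of \eqref{eq:form}. The continuations of this path in $Z$ give forms
$$f_u(k,n)=L\,(uL-n),\qquad L=k-Pn,$$
of discriminant $1$, with roots $P$ and $P+1/u$. Here $u$ runs over a compact set $Y$ of dimension $\delta_Z$, and $m(f_u)\ge1/t$ for $u\in Y$.

Take $u_-<u_+$ in $Y$. Call an integer vector \emph{separating} if $f_{u_-}<0<f_{u_+}$ on it. On any other nonzero integer vector we have $|f_u|\ge1/t$ for all $u\in[u_-,u_+]$.

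The separating vectors are the integer points of a nonempty open cone on which $|n|\ll|L|$. So one of them minimises $|L|$, and it is primitive. Change the basis so that this vector is $(1,0)$, and rescale $L$. This replaces $P$ by an equivalent number and changes $u$ by an increasing affine map. Now $u_+\ge1/t$, $u_-\le-1/t$, and $|L|\ge1$ on all separating vectors.

Put $\eta=\tau/5$. We claim that $|P-c|\le\eta$ for some $c\in\E$. Suppose that $P\in J_\rho$, where $\rho=k/m$. By symmetry let $d=\rho-P>0$. On $(k,m)$ we have $L=md<1$, so this vector is not separating. Since $f_{u_-}(k,m)<0$, we get $f_{u_+}(k,m)\le-1/t$, which implies $m^2d(t-d)\ge1$. Hence
$$0\le d(t-d)-e(3-e)=\tau d-(e-d)(3-e-d).$$
Thus $e-d\le\tau e/(3-2e)<\eta$, as claimed.

Let $u_*=1/(c+3-P)$, and suppose that $u_*<u_+$. For a separating vector we have
$$|k-Pn|\cdot|k-(c+3)n|\ge1-\eta/2.$$
Indeed, this is clear if the second factor is at least $1$. Otherwise $n\neq0$ and $|k-cn|\ge2|n|$. Then $|k-Pn|\ge(1-\eta/2)|k-cn|$, and Lemma~\ref{lem:E} applies. Since $(1-\eta/2)/(3+\eta)\ge1/t$, we obtain $m(f_{u_*})\ge1/t$. By Lemmas \ref{lem:E} and \ref{lem:conn}, the sequence of $f_{u_*}$ is then a path from $Z$ to the principal component, a contradiction.

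So $u_+\le u_*\le1/(3-\eta)$. In the same way $u_-\ge-1/(3-\eta)$. Also $Y$ misses $(-1/t,1/t)$, because $f_u(1,0)=u$. Therefore $Y\cap[u_-,u_+]$ lies in two intervals, each of length at most
$$\frac{\tau+\eta}{6+\tau-\eta}\,(u_+-u_-)\le\frac\tau5\,(u_+-u_-).$$
This property is invariant under affine maps. Iterating it gives $\dim Y\le\theta$.

\emph{The bound $\delta>\theta$.}
Let $\mathsf F_n$ be the Fibonacci numbers. Let $n_0\ge2$ be minimal with $\mathsf F_{n_0+1}\mathsf F_{n_0+2}\ge1/\tau$, so that $I(1^{n_0})$ has length at most $\tau$. By the identity $[2;2,z]+[0;1,1,z]=3$, all concatenations of the blocks $b_n=(2,2,1^n)$ with $n\ge n_0$ lie in $\Sigma_t$. They are principal, since $n$ may exceed $\ell$.

The maps $b_n$ send $[0,1/2]$ onto subintervals with disjoint interiors. On $[0,1/2]$ we have $|b_n'|\ge Q_n^{-2}$, where
$$Q_n=q(b_n)+\tfrac12q(b_{n-1})=6\mathsf F_{n+1}+\tfrac72\mathsf F_n.$$
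So $\delta>s$ whenever $\sum_{n\ge n_0}Q_n^{-2s}>1$. As $Q_{n+1}\le1.62\,Q_n$ for $n\ge2$, it suffices that
$$Q_{n_0}^{-2s}>1-1.62^{-2s}.$$
If $n_0=2$, take $s=0.26>\theta$. The left side exceeds $0.24$ and the right side is less than $0.23$. If $n_0\ge3$, take $s=\theta$. Now $\tau<1/6$, so $\theta<0.21$, and $Q_{n_0}^2<110\,\mathsf F_{n_0}\mathsf F_{n_0+1}<110/\tau$. The left side exceeds $22^{-\theta}/2>0.26$, and the right side is less than $\theta$.
\end{proof}

\subsection{Counting words}
A path never returns to a component that it has left. Hence there is $\delta'<\delta$ such that only $O(X^{\delta'})$ admissible words with $q^2\le X$ avoid the principal component. It follows that there are $O(X^\delta)$ admissible words with $q^2\le X$ in total. Thus $D(t)=\dim K=\delta$ and
$$d(t)=2\delta<1.$$
Also $\dim(K[v]\setminus K_0)\le\delta'$ for every principal word $v$.

\begin{definition}
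The \emph{word of level $j$} of $x\in K$ is the shortest prefix $w$ of its expansion with $q(w)^2\ge2^j$. A \emph{square of level $j$} is a pair $(w_1,w_2)$ of such words, identified with $I(w_1)\times I(w_2)$. Extensions of a word or square to higher levels are its \emph{descendants}.
\end{definition}

A word of level $j$ satisfies $q^2\le9\cdot2^j$ and has $O(2^{\delta R})$ descendants of level $j+R$. Points of $K$ with different words of level $j$ are at distance $\gg2^{-j}$. We shall often use the resulting \emph{covering bound}: for $r'\le r$, the part of $K$ in an interval of length $r$ is covered by $O((r/r')^\delta)$ intervals of length $r'$.

\subsection{Symmetries of the principal Cantor set}

\begin{lemma}\label{lem:motion}
Let $h_k\to h$ in $C^1(I)$, where $I$ is a compact interval, $h'\ne0$ on $I$, and $h_k(K_0\cap I)\subset K_0$. Suppose that $(h_k-h)/\eta_k$ converges uniformly to $V$ for some positive $\eta_k\to0$. Then $V$ vanishes at every point of $K_0$ interior to $I$.
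\end{lemma}

\begin{proof}
Otherwise shrink $I$ so that $V$ has no zero and $Y=K_0\cap I$ is nonempty and interior to $I$. The sets $h_k(Y)\subset K_0$ lie in shrinking neighbourhoods of the compact set $h(Y)$. Since $\mathcal H^\delta(K_0)$ is finite, $\mathcal H^\delta(h_k(Y)\setminus h(Y))\to0$. So the uniformly bi-Lipschitz maps $g_k=h^{-1}h_k$ send all of $Y$, except a part of measure $o(1)$, into $Y$.

For any $n$ and large $k$ there is therefore a point $y$ with $y,g_ky,\dots,g_k^ny\in Y$. These points advance in one direction with steps $\asymp\eta_k$. The covering bound gives $n\ll n^\delta$, which is false for large $n$.
\end{proof}

\begin{proposition}\label{prop:sym}
If $h\in\PGL(2,\R)$ maps $K_0[v]$ into $K_0$ for some principal word $v$, then $h\in\Gamma$.
\end{proposition}

\begin{proof}
Extend $v$ so that it ends with $1^\ell$ and $h$ has no pole on $I(v)$. Let $S$ be the monoid of words $u$ such that $1^\ell u$ is principal and ends with $1^\ell$. Put $Y=K_0[1^\ell]$.

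For $u\in S$ we have $hvu(Y)\subset K_0$. Let $w$ be the longest common prefix of the points of this set, and put $g_u=w^{-1}hvu$. Then $g_u(Y)\subset K_0$. By \eqref{eq:word}, $g_u$ sends three fixed points of $Y$ to points at mutual distances $\asymp1$. So the $g_u$ lie in a compact subset of $\PGL(2,\R)$.

There are only finitely many $g_u$. Otherwise some of them would form a sequence $g\exp(\eta_kX_k)$ with $\eta_k\to0$ and $X_k\to X\ne0$. The vector field $X$ has at most two zeros, which contradicts Lemma~\ref{lem:motion}.

Thus the cosets $\Gamma hvu$ with $u\in S$ form a finite set. Right multiplication by an element of $S$ maps this set injectively to itself. So it is invariant under the group generated by $S$.

The monoid $S$ contains $(1)$ and $(2,2,1^\ell)$. By Lemma~\ref{lem:conn} it also contains words $y\,2^{2\ell}y'$ and $y\,2^{2\ell+1}y'$, where $y$ and $y'$ are made of the blocks $(1,1)$ and $(2,2)$. Hence the group contains $(1)$ and $(2)$, which generate $\Gamma$. We conclude that $\Gamma h\Gamma$ is the union of the finitely many cosets $\Gamma hvu$.

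In particular $\Gamma\cap h^{-1}\Gamma h$ has finite index in $\Gamma$. So $h$ preserves the set $\Q\cup\{\infty\}$ of parabolic fixed points, and $h\in\PGL(2,\Q)$. By the Smith normal form, $\Gamma h\Gamma$ contains $x\mapsto nx$ for some integer $n\ge1$.

Let $\omega=[0;1,1,\dots]\in Y$. Then $n\omega$ is $\Gamma$-equivalent to a point $hvu(\omega)\in K_0$, so its period has only the letters $1$ and $2$. But $n\omega$ is a root of $x^2+nxy-n^2y^2$, whose Markov value is $n\sqrt5$. Hence $n\sqrt5\le\sqrt{12}$ and $n=1$.
\end{proof}

\section{Uniqueness and its failure}\label{sec:uniq}

In this section we state the main estimate and deduce Theorems \ref{thm:A}(i) and \ref{thm:B}. Then we prove the two results on multiple values.

\subsection{Uniqueness for typical values}

\begin{theorem}\label{thm:key}
For every $\eps\in(0,1)$ there is $\eta>0$ with the following property. For all large $N$, at most $2^{(2\delta-\eta)N}$ squares of level $N$ contain a point $(x_1,x_2)\in K^2$ for which there is $(x_3,x_4)\in K^2$ with
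\begin{equation}\label{eq:sum}
x_1+x_2=x_3+x_4,\qquad\min\{|x_1-x_3|,|x_1-x_4|\}\ge2^{-(1-\eps)N}.
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem \ref{thm:A}$($i$)$]
Let $s\in E\cap(3,t)$. Shift the sequences of two different extremal classes with value $s$ so that $\lambda_0=s$. Then $a_0=2$ in both, so
$$s-2=x_1+x_2=x_3+x_4,\qquad x_i\in K,\quad x_1\notin\{x_3,x_4\}.$$
Hence \eqref{eq:sum} holds with $\eps=1/2$ for all large $N$. By Theorem~\ref{thm:key}, $\dim(E\cap(3,t))\le2\delta-\eta<d(t)$.

For the last claim, note that $M\cap(3,t_1)$ is null by \eqref{eq:d}. Approximate the given $t$ from below by points outside $M$, and use the continuity of $d$.
\end{proof}

\subsection{Uniqueness for typical integral forms}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Classes of primitive integral forms correspond to periodic sequences. The height is the larger eigenvalue of the matrix of a minimal period $w$, so it is $\asymp q(w)$. There are thus $O(X^{2\delta})$ classes to consider. There are also $\gg X^{2\delta}/\log X$ of them, because each principal word is closed to a cycle by $O(1)$ letters, and a period has $O(\log X)$ letters.

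Discard the constant sequence of ones, and shift each other sequence so that $\lambda_0$ is maximal. Then $a_0=2$. The primitive form is $m$ times \eqref{eq:form}, where $m$ is its minimum, and $m\le\sqrt\Delta\ll X$.

Let $N=\lceil\log_2X\rceil$. The square of level $N$ containing $(x_1,x_2)$ prescribes a beginning and an end of the period, each with continuant at least $\sqrt X$. Together they cover all but $O(1)$ of its letters. So each square arises from $O(\log X)$ classes, and it suffices to count squares.

Suppose that another class has the same $\Delta$ and $m$. It gives $x_3=x_1+r$ and $x_4=x_2-r$ in $K$, with $r\ne0$. After reversing its sequence we may assume $|r|\le|x_1-x_4|$. Put $\eps=\delta/4$. If $|r|\ge2^{-(1-\eps)N}$, then Theorem~\ref{thm:key} applies.

Suppose now that $|r|<2^{-(1-\eps)N}$. The middle coefficients of the two forms are $b=m(2+x_2-x_1)$ and $b-2mr$. Their squares are congruent modulo $4m$. So $k=mr$ is an integer with $0<|k|\ll X^\eps$, and $l=k(b-k)/m$ is an integer. Then $b/m=l/k+r$. Thus $x_2-x_1$ lies within $2^{-(1-\eps)N}$ of one of $O(X^{2\eps})$ fractions. By the covering bound this leaves $O(X^{\delta+2\eps+\delta\eps})$ squares, and the exponent is less than $2\delta$.
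\end{proof}

\subsection{The supercritical range}\label{ss:super}
For a finite set $\B$ of words, let $K(\B)$ be the set of numbers whose expansions are concatenations of words of $\B$. Absolute continuity of convolutions of measures on nonlinear Cantor sets is studied in \cite{ARW}. We need a bound that is uniform in parameters, so we include an argument.

\begin{lemma}\label{lem:leb}
Let $\B_1,\B_2$ consist of words of one length, and let $K(\B_1)$ and $K(\B_2)$ both have dimension $\delta>1/2$. Fix $c>0$. The Lebesgue measure of
$$\alpha_1\varphi_{\beta_1}(K(\B_1))+\alpha_2\varphi_{\beta_2}(K(\B_2))$$
has a positive lower bound for $c\le|\alpha_i|\le1$ and $0\le\beta_i\le1$.
\end{lemma}

\begin{proof}
We may take $c$ small. For $p=(\alpha_1,\alpha_2,\beta_1,\beta_2)$ let $\sigma_p$ be the convolution of the measures $\mathcal H^\delta$ on the two summands. Let $\Psi_n(p)$ be the $L^1$ norm of its smooth Littlewood--Paley piece at frequencies $\asymp2^n$. The function $\Psi_n$ is $O(2^n)$-Lipschitz.

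Each of the two measures has $\int_{-T}^T|\widehat{\ \cdot\ }|^2\ll T^{1-\delta}$. Plancherel's theorem and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:avg}
\int\Psi_n(p)\,d\alpha_2\ll2^{-(\delta-1/2)n}.
\end{equation}

Split $K(\B_i)$ by the shortest concatenations $w_i$ with $|\alpha_i(\varphi_{\beta_i}w_i)'(0)|\le2^{-j}$. Magnified by $2^j$, each pair of pieces has parameters $p'$ in the same range, namely $\alpha_i'=2^j\alpha_i(\varphi_{\beta_i}w_i)'(0)$ and $\beta_i'=\overline{w_i}(\beta_i)$. Hence
$$\Psi_{j+n}(p)\le2^{-2\delta j}\sum_{w_1,w_2}\Psi_n(p').$$
Let $n$ be a small fixed proportion of $j+n$, rounded down. Write $w_2=vz$, where $z$ is the shortest final concatenation with $q(z)^2\ge4^n$. Fix $w_1$, $z$ and a point $y\in z(K(\B_2))$. Up to errors $O(4^{-n})$, the number $\beta_2'$ is then constant, and $\log|\alpha_2'|$ equals $\log|(\varphi_{\beta_2}v)'(y)|$ plus a constant.

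We use F.~Naud's theorem \cite[Theorem 2.3]{Nau} for the operators
$$\mathcal L_sg=\sum_{w\in\B_2}|w'|^s\,g\circ w.$$
It gives $\|\mathcal L^k_{\delta+ib}\|_{C^1}\ll b^2\vartheta^k$ for large $|b|$, with $\vartheta<1$. Its hypothesis, non-local integrability, asks that $(\log|w'|)'$ have different limits along two infinite inverse branches. This holds because $(\log|w'|)'(y)=-2\beta(w)/(1+\beta(w)y)$.

So the sum $\sum_{v\in\B_2^k}|(\varphi_{\beta_2}v)'(y)|^{\delta+ib}$ is $O(|b|^3\vartheta^k)$ for large $|b|$, and it is $O(1)$ for all $b$. Only $O(j)$ values of $k$ occur, and all are $\gg j$. Apply Esseen's inequality with frequencies $|b|\le4^n$. It shows that $O(j4^{-n}2^{\delta j}q(z)^{-2\delta})$ words $v$ put $\alpha_2'$ in a given interval of length $4^{-n}$.

Summing over these intervals, over $z$ and over $w_1$, and using \eqref{eq:avg}, we get
$$\Psi_{j+n}(p)\ll j\big(2^{-(\delta-1/2)n}+2^{-n}\big).$$
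Thus $\sum_n\Psi_n(p)$ converges uniformly in $p$. So $\sigma_p$ differs from a uniformly bounded function by at most half of its mass in total variation. This mass is $\asymp1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}$($ii$)$]
By \cite[Lemma 2]{Mor} there is a finite set $\B$ with $\dim K(\B)>1/2$ such that the maximum $t_0$ of $\lambda_i$ over all concatenations of its words is less than $t$.

Take $n$ large. From $\B^n$ remove the words that begin the expansions of $\min K(\B)$ and $\max K(\B)$. The remaining words have $O(n)$ different lengths. So those of a suitable single length form a set $\B'$ with $\delta=\dim K(\B')>1/2$. Each $\lambda_i$ is strictly monotone in the tail that follows the current block. Hence $\lambda_i\le t_0-2\kappa$ on concatenations of words of $\B'$, for some $\kappa>0$.

Choose a concatenation $W$ of words of $\B$ that forces some $\lambda_i>t_0-\kappa$. Continue it on both sides by words of $\B'$. For all the resulting sequences, $\sup\lambda_i$ is attained, and only within a fixed finite set of positions. By Baire's theorem we may lengthen $W$ so that it is always attained at one given position. The values of these extremal classes fill a set
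$$a_0+W_1(K(\B'))+W_2(K(\overline{\B'})).$$

Split the product of the two Cantor sets into $\gg2^{2\delta j}$ products with sides $\asymp2^{-j}$. By Lemma~\ref{lem:leb}, each gives a set of values of measure $\gg2^{-j}$. The total tends to infinity with $j$. So for every $k$ a set of values of positive measure is covered at least $k$ times. Each class accounts for a bounded number of points of the product, and the theorem follows.
\end{proof}

\subsection{Counterexamples to uniqueness near 3}\label{ss:counter}
We use the Hecke group attached to a Markov fraction, which also underlies the companions of \cite{Spr}. The repeated doubling below is modelled on R.~Horowitz's words with equal traces \cite{Hor}.

Fix a Markov fraction $\rho=u/m$ with $m\ge5$, and put $e=e_m$. For a finite or infinite sequence of signs $\pm1$ define
$$g(s_1,s_2,\dots)=\frac1{m^2\big(3s_1-g(s_2,\dots)\big)},\qquad g(\emptyset)=0.$$
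This number has the sign $s_1$. Its absolute value lies between $e'=1/(m^2(3+e))$ and $e<3e'$. In particular it determines the sequence.

For a two-sided sequence $(s_i)$ put $g_i^\pm=g(s_{i\pm1},s_{i\pm2},\dots)$. Let $f_i$ be a form of discriminant $1$ with roots $\rho+g_i^-$ and $\rho+3s_i-g_i^+$. Since $m$ divides $u^2+1$, the map
$$x\mapsto\rho-\frac1{m^2(x-\rho-3s_i)}$$
lies in $\Gamma$. It sends the roots of $f_i$ to those of $f_{i+1}$, so all the $f_i$ belong to one class. Call a sign \emph{isolated} if it differs from both of its neighbours.

\begin{lemma}\label{lem:hecke}
Suppose that some sign is isolated. Then $\lambda(f_0)$ is the supremum of $3-s_i(g_i^++g_i^-)$ over the isolated signs, and it lies in $(3,3+2e]$. The minimum can be attained only at vectors that correspond to $\pm(1,0)$ for a form $f_i$ with $s_i$ isolated.
\end{lemma}

\begin{proof}
We have $1/|f_i(1,0)|=3-s_i(g_i^++g_i^-)$. This lies in $[3+2e',3+2e]$ if $s_i$ is isolated, and it is at most $3+e-e'<3+2e'$ otherwise.

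Consider any other primitive vector. Choose $i$ so that its coordinates $(k,n)$ for $f_i$ have $|n|>0$ minimal, and put $y=k/n-\rho$. For $f_{i-1}$ and $f_{i+1}$ the second coordinate has absolute value $|nmy|$ and $|nm(y-3s_i)|$ respectively. Hence $|y|$ and $|y-3s_i|$ are at least $1/m>e$. So $k/n$ lies outside the closures of $J_\rho$ and $J_{\rho+3s_i}$, which contain the roots $r_1,r_2$ of $f_i$. Now
$$\frac1{|f_i(k,n)|}=\frac1{n^2}\Big|\frac1{k/n-r_1}-\frac1{k/n-r_2}\Big|.$$
If $k/n$ is between the two intervals, this is at most $3-2e$ by \eqref{eq:markov}. Otherwise it is at most $1/(n^2d)$, where $d$ is the distance to the nearer interval, and this is at most $3$ by Lemma~\ref{lem:E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $m$ so large that $3+2e<t$. We consider sequences in which $s_0=+1$ is the only isolated sign, or the only one in a period. Their forms are extremal, with value $3-g_0^+-g_0^-$.

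Distinct sequences of this kind give distinct classes. Indeed, by Lemma~\ref{lem:hecke} an equivalence can be taken in the form $x\mapsto\pm x+n$. With the plus sign it must be the identity. With the minus sign $2\rho$ would be within $2e<1/m$ of an integer, which is impossible for $m\ge5$.

Reversing the sequence preserves the value. Let $s_i=-1$ for $i<0$. Let $(s_1,s_2,\dots)$ be any concatenation of the pairs $(-,-)$ and $(+,+)$ that starts with $(-,-)$. The values form a regular Cantor set, and all but one of them are multiple. Hence $\dim(E\cap(3,t))>0$.

For finite sign words define $R_\emptyset(z)=1/(m^2z)$ and
\begin{equation}\label{eq:R}
R_{UsV}(z)=R_U\big(3s-R_V(z)\big).
\end{equation}
The continuant formulas give
$$R_W(z)=g(W)+\frac{\kappa_W}{z-g(\overline W)},\qquad\kappa_W=\kappa_{\overline W}=\kappa_{-W}.$$
Call $W'$ a \emph{translate} of $W$ by $r$ if $R_{W'}(z)=R_W(z-r)-r$. Translates have the same sum $g(W)+g(\overline W)$. The word $\overline W$ is a translate of $W$.

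Put $W^*=-\overline W$. If $W'$ is a translate of $W$ by $r$, then $W'^*$ is a translate of $W^*$ by the same $r$. By \eqref{eq:R}, translation by $r$ is also preserved under joining words by a sign. So the operation
$$\Phi(W)=W\,(+)\,W^*\,(-)\,W$$
takes translates to translates.

Let $\mathcal W_0=\{(-,-)\}$, and let $\mathcal W_{k+1}$ consist of $\Phi(W)$ and $\overline{\Phi(W)}$ for $W\in\mathcal W_k$. The first joining sign and the initial block distinguish all these words. By induction $\mathcal W_k$ consists of $2^k$ words of equal length, all translates of one another. They begin and end with $(-,-)$ and have no isolated sign.

For $W\in\mathcal W_k$ take the sequence with period $(+)W$. Its form is fixed by a hyperbolic element of $\Gamma$, so it is proportional to an integral form. The sum $g_0^++g_0^-$ is the limit of $g(U)+g(\overline U)$ over the words $U=W(+)W\cdots(+)W$. It is therefore the same for all $2^k$ choices of $W$.
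\end{proof}

\begin{problem}
Find $\dim(E\cap(3,t))$ for $t<t_1$. Does the inequality of Theorem~\ref{thm:A}(i) also hold for $t\in M$?
\end{problem}

\begin{problem}
Are almost all primitive integral forms with $\lambda(f)<t$ determined by their discriminant and minimum when $t>t_1$?
\end{problem}

\section{Related theorems and proofs}\label{sec:proofs}

In this section we prove Theorem~\ref{thm:key}. Subsections \ref{ss:generic} and \ref{ss:rigid} describe when two sumsets can coincide locally. Subsections \ref{ss:frames} and \ref{ss:incl} show that a failure of the theorem produces such coincidences. Subsection~\ref{ss:end} derives a contradiction.

\subsection{Generic sums}\label{ss:generic}
Consider the maps
$$F(\xi)=\alpha_1\varphi_{\beta_1}(\xi_1)+\alpha_2\varphi_{\beta_2}(\xi_2),\qquad \tfrac19\le|\alpha_i|\le9,\quad0\le\beta_i\le1.$$

\begin{lemma}\label{lem:radial}
Fix $\alpha_1,\beta_1,\beta_2$, a point $\xi\in K^2$, and $d,\epsilon>0$. The set of $\alpha_2$ for which some $\zeta\in K^2$ satisfies $|\zeta-\xi|\ge d$ and $|F(\zeta)-F(\xi)|\le\epsilon d$ has measure $O(\epsilon^{1-2\delta})$.
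\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small. The points of $K^2$ with $d\le|\zeta-\xi|\le2d$ have an $\epsilon d$-net of $O(\epsilon^{-2\delta})$ points. For a point $\zeta$ of the net, $|F(\zeta)-F(\xi)|\ll\epsilon d$ forces $|\zeta_2-\xi_2|\asymp d$. It then confines $\alpha_2$ to an interval of length $O(\epsilon)$. Now sum this bound with $(d,\epsilon)$ replaced by $(2^id,2^{-i}\epsilon)$ for $i\ge0$.
\end{proof}

\begin{definition}
A set is \emph{small} if it is a countable union of sets of dimension less than $2\delta$. A point $\xi\in K^2$ is \emph{regular} for $F$ if for each $\gamma>0$ there is $c>0$ such that
$$|F(\zeta)-F(\xi)|\ge c\,|\zeta-\xi|^{1+\gamma}\qquad\text{for all }\zeta\in K^2.$$
The map $F$ is \emph{generic} if its irregular points form a small set.
\end{definition}

Small sets are null for $\mu\times\mu$. Genericity is unchanged when $F$ is multiplied by a nonzero constant or a constant is added.

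\begin{lemma}\label{lem:generic}
For fixed $\alpha_1,\beta_1,\beta_2$, the map $F$ is generic for almost every $\alpha_2$. Under a generic map, the preimage in $K^2$ of a small set is small.
\end{lemma}

\begin{proof}
Fix a rational $\gamma>0$. For each dyadic $d$ take a $d^{1+\gamma}$-net of $K^2$ with $O(d^{-2\delta(1+\gamma)})$ points. Suppose that the regularity condition with this $\gamma$ fails at $\xi$. Then, for infinitely many $d$, the net point $\xi^0$ nearest to $\xi$ admits $\zeta\in K^2$ with
$$|\zeta-\xi^0|\ge d/2,\qquad|F(\zeta)-F(\xi^0)|\ll d^{1+\gamma}.$$
By Lemma~\ref{lem:radial}, each net point has this property for a set of $\alpha_2$ of measure $O(d^{\gamma(1-2\delta)})$. So, for almost every $\alpha_2$ and all small $d$, at most $d^{-2\delta(1+\gamma)+\gamma(1-2\delta)/2}$ net points have it. The points $\xi$ in question thus form a set of dimension less than $2\delta$.

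For the second claim let $\dim Z<2\delta$, and choose $\gamma$ with $(1+\gamma)\dim Z<2\delta$. The regular points split into countably many sets on which $F$ has a H\"older inverse of exponent $1/(1+\gamma)$.
\end{proof}

\subsection{Rigidity of sumsets}\label{ss:rigid}
Consider parameters
$$p=(\alpha_2,\alpha_3,\alpha_4,\beta_1,\beta_2,\beta_3,\beta_4,c),$$
with $\alpha_i,\beta_i$ in the ranges above. Put $\alpha_1=1$, $u_i=\alpha_i\varphi_{\beta_i}(\xi_i)$, and
$$F_p(\xi_1,\xi_2)=u_1+u_2,\qquad G_p(\xi_3,\xi_4)=u_3+u_4+c.$$
Call $p$ \emph{generic} if both maps are generic. For principal words $\mathbf v=(v_1,\dots,v_6)$, let $\mathcal P(\mathbf v)$ be the set of $p$ such that
\begin{equation}\label{eq:incl}
\begin{aligned}
F_p(K_0[v_1]\times K_0[v_2])&\subset G_p(K[v_3]\times K[v_4]),\\
G_p(K_0[v_3]\times K_0[v_4])&\subset F_p(K[v_5]\times K[v_6]).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:rigid}
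For all but countably many generic $p\in\mathcal P(\mathbf v)$ we have $\beta_3\in\Gamma\beta_1$ and $\beta_4\in\Gamma\beta_2$, possibly after exchanging the indices $3$ and $4$.
\end{theorem}

\begin{proof}
Put $\mathbf A=K_0[v_1]\times K_0[v_2]$ and $\mathbf B=K_0[v_3]\times K_0[v_4]$. On the right of \eqref{eq:incl}, the points outside $K_0^2$ contribute small sets. By Lemma~\ref{lem:generic} and compactness, a generic $p\in\mathcal P(\mathbf v)$ therefore satisfies
\begin{equation}\label{eq:chain}
F_p(\mathbf A)\subset G_p(\mathbf B)\subset F_p(K_0^2).
\end{equation}
Discarding countably many points, we may assume that $p$ is a limit of other generic points $p_k\in\mathcal P(\mathbf v)$. Put $\eta=\eta_k=|p_k-p|$. Pass to a subsequence on which $(p_k-p)/\eta$ tends to a unit vector $\dot p$. Let $\dot F$ and $\dot G$ be the derivatives in this direction.

\emph{Step 1: a second equation.}
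Let $\xi\in\mathbf A$ and $\xi'\in\mathbf B$ be regular for $F_p$ and $G_p$, with $F_p(\xi)=G_p(\xi')=s$. We claim that $a=\dot F(\xi)-\dot G(\xi')$ is zero.

Let $Y=F_p(\mathbf A)\cap[s-\sqrt\eta,s+\sqrt\eta]$, and take $y=F_p(\zeta)\in Y$ with $\zeta\in\mathbf A$. The following estimates are uniform in $y$ as $k\to\infty$. By regularity $\zeta=\xi+o(1)$, so
$$F_{p_k}(\zeta)=y+\eta\dot F(\xi)+o(\eta).$$
By \eqref{eq:chain} for $p_k$, this equals $G_{p_k}(\zeta')$ for some $\zeta'\in\mathbf B$. By regularity $\zeta'=\xi'+o(1)$, and hence
$$G_p(\zeta')=y+\eta a+o(\eta).$$
By \eqref{eq:chain} for $p$, this number lies in $F_p(K_0^2)$. It is close to $s$, and $\mathbf A$ is open in $K_0^2$, so it lies in $F_p(\mathbf A)$.

If $a\neq0$, iteration gives $\gg\eta^{-1/2}$ points of $Y$ at mutual distances $\gg\eta$. But by regularity, $Y$ is the image of points of $K^2$ within $\eta^{1/2-o(1)}$ of $\xi$. So it is covered by $\eta^{-\delta-o(1)}$ intervals of length $\eta$. Since $\delta<1/2$, the claim follows.

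By Lemma~\ref{lem:generic}, almost every $\xi\in\mathbf A$ is regular and has a regular partner $\xi'$. By compactness, every $\xi\in\mathbf A$ has a partner $\xi'\in\mathbf B$ with
$$F_p(\xi)=G_p(\xi'),\qquad\dot F(\xi)=\dot G(\xi').$$

\emph{Step 2: the partner is locally analytic.}
The derivative of $u_i$ in the direction $\dot p$ is $T_i(u_i)$, where $T_i(u)=(\dot\alpha_iu-\dot\beta_iu^2)/\alpha_i$. Eliminating $u_4$, we get
$$T_1(u_1)+T_2(u_2)-T_3(u_3)-T_4(u_1+u_2-u_3-c)-\dot c=0.$$
This polynomial is not zero. Otherwise the coefficient of $u_1u_2$ shows that $T_4$ is linear. Then all the $T_i$ are linear with the same slope, which is $\dot\alpha_1=0$. This gives $\dot p=0$.

No nonzero polynomial in $(u_1,u_2)$ vanishes on $\mathbf A$. So our polynomial involves $u_3$, and near some point of $\mathbf A$ its real roots $u_3$ are given by at most two analytic functions. The sets of points of $\mathbf A$ served by each of them are relatively closed, so one of these has relative interior. Thus there are analytic functions $\xi_3=g_3(\xi)$ and $\xi_4=g_4(\xi)$ on an open rectangle meeting $\mathbf A$ that map its points in $K_0^2$ into $K_0$. They satisfy $u_1+u_2=u_3+u_4+c$ identically.

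\emph{Step 3: the variables separate.}
Let $g$ be $g_3$ or $g_4$. Suppose that both partial derivatives of $g$ are nonzero at a point $(x,y)\in K_0^2$ of the rectangle. Choose $y_k\in K_0$ tending to $y$ from one side. The maps $g(\cdot,y_k)$ contradict Lemma~\ref{lem:motion}. So $\partial_1g\cdot\partial_2g$ vanishes on a product of perfect sets. By analyticity, $g$ depends on at most one variable.

After exchanging $3$ and $4$ if necessary, it follows that $u_3-u_1$ and $u_4-u_2$ are constant. Then $g_3$ is a M\"obius map of $\xi_1$ that sends the pole $-1/\beta_1$ to the pole $-1/\beta_3$. It lies in $\Gamma$ by Proposition~\ref{prop:sym}. The same holds for $g_4$.
\end{proof}

\subsection{Frames at a random level}\label{ss:frames}

\begin{definition}
Let $x=w(\xi)\in K$, where $w$ is the word of level $j$ of $x$ and has $n$ letters. The \emph{frame} of $x$ at level $j$ is $(\alpha,\beta,\xi)$, where $\alpha=(-1)^n2^j/q(w)^2$ and $\beta=\beta(w)$.
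\end{definition}

Thus $1/9\le|\alpha|\le1$ and $2^j(x-w(0))=\alpha\varphi_\beta(\xi)$. Let $\nu$ be the product of Lebesgue measure in $\alpha$ with the measure $\mu$ in each of $\beta$ and $\xi$.

We use S.~Lalley's renewal theorem \cite[Theorem 1]{Lal} in the following form. For a principal word $u$ and $y\in K_0$,
\begin{equation}\label{eq:lalley}
\#\{v: v(y)\in K_0[u],\ |v'(y)|\ge1/X\}\sim C(u,y)X^\delta\qquad(X\to\infty).
\end{equation}
Its hypotheses hold. The principal component is aperiodic because it has a loop. The non-lattice condition holds because the multipliers of the constant sequences of ones and of twos are multiplicatively independent. By the count of admissible words, the sum of $C(u,y)$ over the words $u$ of a given length is $O(1)$.

\begin{lemma}\label{lem:renewal}
Let $z$ be a principal word, $0<\kappa<1$, and $X\ge X_0(z,\kappa)$. For every word $w$, there are $O(\kappa X^\delta q(z)^{-2\delta})$ admissible words $v$ that end with $z$ and satisfy
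$$X\le q(wv)^2/q(w)^2\le(1+\kappa)X.$$
The implied constant depends only on $t$.
\end{lemma}

\begin{proof}
First count the principal $v$. Prescribe a prefix $u$ and a suffix $\tilde z$ of $v$, of a fixed length so large that $I(u)$ and $I(\tilde z)$ are shorter than $\kappa$. Write $v=v_0\tilde z$, and take $y\in K_0[\tilde z]$. The chain rule for $(wv)'(0)$ gives
$$\frac{q(wv)^2}{q(w)^2}=\big(1+O(\kappa)\big)\frac{(1+\beta(w)u(0))^2\,q(\tilde z)^2}{|v_0'(y)|}.$$
By \eqref{eq:lalley} there are $O(\kappa\,C(u,y)X^\delta q(\tilde z)^{-2\delta})+o(X^\delta)$ choices of $v_0$. Sum over $u$, and then over the words $\tilde z$ that end with $z$. By the invariance of $\mu$ we have $\sum q(\tilde z)^{-2\delta}\ll q(z)^{-2\delta}$.

In general write $v=v_1v_2$, where $v_2$ is the longest principal suffix. Then $v_1$ avoids the principal component, so $\sum q(v_1)^{-2\delta}$ converges. For $v_1$ in a large finite set, apply the first case to $wv_1$. For the other $v_1$ use the count of all admissible words.
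\end{proof}

Now consider random points $(x_1,x_2)\in K^2$ indexed by a sequence of integers $N\to\infty$. Let $A_j$ be the square of level $j$ that contains the point, and let $H$ denote Shannon entropy to base $2$. Call the sequence \emph{full} if
$$H(A_N)\ge(2\delta-o(1))N.$$
Let $J$ be uniform on $\{1,\dots,N\}$ and independent of the point. Entropies involving $J$ are conditional on $J$. We always let $N\to\infty$ first, with the other parameters fixed. In particular, shifting $J$ by a constant changes probabilities by $o(1)$. For a full sequence, telescoping gives
\begin{equation}\label{eq:tele}
H(A_{J+R}\mid A_J)\ge\frac RN\big(H(A_N)-O(R)\big)\ge2\delta R-o(1).
\end{equation}

\begin{lemma}\label{lem:ac}
For a full sequence, every weak limit of the joint law of the frames of $x_1$ and $x_2$ at level $J$ is absolutely continuous with respect to $\nu\times\nu$.
\end{lemma}

\begin{proof}
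A \emph{box} in the space of frames prescribes an interval of length $\kappa$ for $\alpha$, the last $n$ letters $z$ of $w$, and the first $n$ letters $z'$ of $\xi$. Fix a box with $n\ge\ell$ and let $R$ be large. We count the descendants of level $j+2R$ of a word of level $j$ whose frame at level $j+R$ is in the box.

If $z$ and $z'$ are principal, Lemma~\ref{lem:renewal} bounds the count by
$$O\big(\kappa\,q(z)^{-2\delta}q(z')^{-2\delta}2^{2\delta R}\big)=O\big(\nu(\text{box})\,2^{2\delta R}\big).$$
Otherwise the path avoids the principal component either before $z$ or after $z'$, and the count is $O_n(2^{(\delta+\delta')R})$.

Let $U$ be a compact set with $(\nu\times\nu)(U)=0$, and let $0<\epsilon<1$. Cover a neighbourhood $U'$ of $U$ by finitely many products of boxes with small total measure. For large $R$, at most $\epsilon\,2^{4\delta R}$ descendants of level $j+2R$ of a square of level $j$ have their frames at level $j+R$ in these products. If $P$ is the probability that $A_{J+2R}$ is such a descendant, then
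$$H(A_{J+2R}\mid A_J)\le4\delta R+O(1)-P\log_2(1/\epsilon).$$
By \eqref{eq:tele}, $P\ll1/\log_2(1/\epsilon)$. The limit measure of $U$ satisfies the same bound, so it is zero.
\end{proof}

In particular, for fixed $n\ge\ell$, the $n$ letters before level $J$ and the $n$ letters after it form principal words with probability $1-o(1)$.

Say that $(x_1,x_2)$ is \emph{$(r,R)$-isolated} at level $i$ if every $(y_1,y_2)\in K^2\cap A_{i-R}$ with $|y_1+y_2-x_1-x_2|\le2^{1-i}$ lies in $A_{i-r}$.

\begin{lemma}\label{lem:isol}
Suppose that the laws in Lemma~\ref{lem:ac} converge. There is a function $\psi(r)\to0$ such that, for all $R\ge r$, the point fails to be $(r,R)$-isolated at level $J$ with probability at most $\psi(r)+o(1)$.
\end{lemma}

\begin{proof}
Suppose that it fails at level $J+R$. For the map $F$ and the point $\xi$ given by the frames at level $J$, some $\zeta\in K^2$ then satisfies
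$$|\zeta-\xi|\ge c\,2^{r-R},\qquad|F(\zeta)-F(\xi)|\le2^{1-R},$$
with an absolute constant $c>0$. This is a closed condition on the frames. By Lemma~\ref{lem:radial} it has $\nu\times\nu$-measure $O(2^{-r(1-2\delta)})$, uniformly in $R$. Now apply Lemma~\ref{lem:ac}.
\end{proof}

\subsection{From many solutions to inclusions of sumsets}\label{ss:incl}
Consider a sequence of finite-valued random solutions of $x_1+x_2=x_3+x_4$ in $K$, with $(x_1,x_2)$ full. Let $A_j$ and $B_j$ be the squares of $(x_1,x_2)$ and $(x_3,x_4)$. In the frames at level $J$, after division by $\alpha_1$, the equation becomes
$$F_p(\xi_1,\xi_2)=G_p(\xi_3,\xi_4).$$
Here the random parameter $p$ lies in a fixed compact set. Pass to a subsequence on which the joint law of the four frames converges, and let $\pi$ be the limit law of $p$.

\begin{proposition}\label{prop:limit}
For $\pi$-almost every $p$, the numbers $\beta_i$ lie in $K_0$ and satisfy the conclusion of Theorem~\ref{thm:rigid}.
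\end{proposition}

\begin{proof}
\emph{Step 1: each pair nearly determines the other.}
The square $B_{j+R}$ determines the sum to within $2^{1-j-R}$. On the event that $(x_1,x_2)$ is $(r,R)$-isolated at level $j+R$, the squares $A_j$ and $B_{j+R}$ therefore determine $A_{j+R-r}$. By Lemma~\ref{lem:isol},
$$\limsup_{N\to\infty}H(A_{J+R}\mid A_J,B_{J+R})\ll r+\psi(r)R.$$
As $r$ is arbitrary, the left side is $o(R)$ for $R\to\infty$. The chain rule, averaged over the residues of the levels modulo $R$, gives
$$H(A_N\mid B_N)\le\frac NR\,H(A_{J+R}\mid A_J,B_{J+R})+O(R).$$
Hence $H(A_N\mid B_N)=o(N)$, and $(x_3,x_4)$ is full too. From now on the roles of the two pairs are symmetric, and we take one function $\psi$ for both.

The bound \eqref{eq:tele} also holds for the joint squares $(A_j,B_j)$. Subtracting the entropy of $B_{J+R}$ given $B_J$ and $A_{J+R}$, we obtain
\begin{equation}\label{eq:low}
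\liminf_{N\to\infty}H(A_{J+R}\mid A_J,B_J)\ge2\delta R-o(R).
\end{equation}

\emph{Step 2: holes are rare.}
For a square $A$ let $S(A)$ be the set of sums $y_1+y_2$ with $(y_1,y_2)\in K^2\cap A$. Call a square \emph{principal} if both of its words end at vertices of the principal component.

Fix $n$. Given $B_j$, call a level $i\in(j,j+R-n]$ a \emph{hole} if $A_i$ is principal and has a principal descendant $A'$ of level $i+n$ with $S(A')\cap S(B_j)=\emptyset$. The actual square $A_{i+n}$ is never such an $A'$.

Fix $\kappa>0$. Given $A_j$ and $B_j$, we count the possible $A_{j+R}$ with at least $\kappa R$ holes. Fix the first and last holes $a,b$ and the square $A_a$. Continue the two words of $A_a$ independently at random, using $\mu$ conditioned on their last vertices. Each principal descendant of level $b$ has probability $\asymp2^{-2\delta(b-a)}$.

At each hole the random continuation enters a forbidden square $A'$ with conditional probability at least some $c_n>0$. Among $\kappa R$ holes, a greedy choice gives at least $\kappa R/n-2$ in $[a,b-n]$ at mutual distances at least $n$. So the possible squares $A_b$ have total probability at most $(1-c_n)^{\kappa R/n-2}$. Outside $[a,b]$ use the count of all descendants. This leaves $O(R^22^{(2\delta-c')R})$ choices of $A_{j+R}$, where $c'=c'(\kappa,n)>0$.

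Let $P$ be the probability of having at least $\kappa R$ holes for $j=J$. Then
$$H(A_{J+R}\mid A_J,B_J)\le2\delta R-c'PR+O(\log R).$$
By \eqref{eq:low}, $\limsup_NP\to0$ as $R\to\infty$. Since $\kappa$ is arbitrary, the expected proportion of holes also tends to $0$.

Suppose that $i$ is not a hole, that $A_i$ is principal, and that $(x_3,x_4)$ is $(r,R)$-isolated at level $i$. Then
\begin{equation}\label{eq:meet}
\begin{gathered}
S(A')\cap S(B_{i-r})\ne\emptyset\\
\text{for every principal descendant $A'$ of $A_i$ of level $i+n$.}
\end{gathered}
\end{equation}
Average over $i$ and let $R\to\infty$. We find that, for all $r$ and $n$, property \eqref{eq:meet} fails at $i=J$ with probability at most $\psi(r)+o(1)$. The same holds with the two pairs exchanged.

\emph{Step 3: the limit.}
Let $r$ be large. Apply \eqref{eq:meet} at level $J+3r$, and its symmetric version at level $J+2r$. Starting from level $J$, let $(v_1,v_2)$, $(v_3,v_4)$ and $(v_5,v_6)$ be the continuations that lead to $A_{J+3r}$, $B_{J+2r}$ and $A_{J+r}$. They range over a finite set depending on $r$, and they are principal with probability $1-o(1)$.

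So, with probability at least $1-2\psi(r)-o(1)$, the inclusions \eqref{eq:incl} hold up to distance $O(2^{-n})$ for one of finitely many $\mathbf v$. This is a closed condition on $p$. Letting $N$, then $n$, and then $r$ tend to infinity, we see that $\pi$ is carried by the countable union of the sets $\mathcal P(\mathbf v)$.

By Lemma~\ref{lem:ac} for both pairs and Lemma~\ref{lem:generic}, the measure $\pi$ has no atoms, and almost every $p$ is generic with all $\beta_i\in K_0$. Theorem~\ref{thm:rigid} now applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}\label{ss:end}
We need one more lemma. It uses the curvature of continued fractions.

\begin{lemma}\label{lem:curv}
Let $w,w'$ be words in the letters $1,2$, not both empty, with no common last letter. Suppose that $q(w)^2$ and $q(w')^2$ lie in $[2^a/C,2^aC]$. For any $c\in\R$ and $\epsilon>0$, the points $y\in[0,1]$ with
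$$|w(y)-w'(y)-c|\le\epsilon2^{-a}$$
lie in two intervals of length $O_C(\sqrt\epsilon)$.
\end{lemma}

\begin{proof}
By \eqref{eq:word},
$$2^a(w-w'-c)=c_0+\alpha\varphi_\beta-\alpha'\varphi_{\beta'},\qquad|\alpha|,|\alpha'|\asymp_C1.$$
Multiplying by $(1+\beta y)(1+\beta'y)$ gives a polynomial of degree at most $2$. It suffices to show that one of its coefficients has absolute value $\gg_C1$.

We have $\beta=0$ for the empty word, and $\beta=1/2$ for the words $(2)$ and $(1,1)$. Every other word has $\beta\in[1/3,3/7]$ if it ends with $2$, and $\beta\ge4/7$ if it ends with $1$. If $\{w,w'\}=\{(2),(1,1)\}$, then $\beta=\beta'$ and $\alpha=-\alpha'$, and the claim is clear. In all other cases $|\beta-\beta'|\ge1/14$. Then $1,\varphi_\beta,\varphi_{\beta'}$ are linearly independent, uniformly so by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Suppose that the theorem fails for some $\eps$. Then, for a sequence $N\to\infty$, there are sets of $2^{(2\delta-o(1))N}$ solutions of \eqref{eq:sum} with distinct squares $A_N$. Choose a solution uniformly at random from such a set. The pair $(x_1,x_2)$ is full, so Proposition~\ref{prop:limit} applies.

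Call a level $j$ \emph{$(m,n)$-matched} if the following holds after deleting at most $m$ final letters from each of the four words of level $j$. The words of $x_1,x_3$ have a common suffix of length $n$, and so do those of $x_2,x_4$; or the same holds with $3$ and $4$ exchanged.

Equivalent irrationals have a common tail, and their first partial quotients are locally constant. So for every $\kappa>0$ there is $m$ such that, for every $n$ and all large $N$, the level $J$ is $(m,n)$-matched with probability greater than $1-\kappa$. Then at least half of our solutions have at most $2\kappa N$ unmatched levels. We count these solutions.

Let $j$ be a matched level. Up to renumbering, the four shortened words are
$$w_1v,\quad w_2v',\quad w_3v,\quad w_4v',$$
where $v$ and $v'$ are the longest common suffixes and $q(v)\le q(v')$. Move initial letters of $v'$ to $w_2$ and $w_4$ until $q(v')\asymp q(v)$. Put $a=\max\{0,j-\lceil\log_2q(v)^2\rceil\}$, and call $[a,j]$ a \emph{run}. All four numbers $q(w_i)^2$ are $\asymp_m2^a$. Also $j-a\ge n$, unless $a=0$.

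Given $(A_a,B_a)$, there are $O_m(1)$ choices of the numbering, of the $w_i$ and of the deleted letters. There are $O_m(2^{\delta(j-a)})$ choices for each of $v$ and $v'$. So a run allows
$$O_m\big(2^{2\delta(j-a)}\big)$$
choices of $(A_j,B_j)$.

Suppose in addition that $j\ge(1-\eps/2)N$. By \eqref{eq:sum}, each of $x_1,x_2$ is at distance at least $2^{-(1-\eps)N}$ from each of $x_3,x_4$. So $w_1$ and $w_3$ are not both empty when $N$ is large. Once the $w_i$ and $v'$ are chosen, $x_1-x_3=x_4-x_2$ is known to within $O_m(2^{-j})$. By Lemma~\ref{lem:curv}, the point $v(0)$ then lies in two intervals of length $O_m(2^{-(j-a)/2})$. This leaves $O_m(2^{\delta(j-a)/2})$ choices of $v$. Such a run therefore allows only
$$O_m\big(2^{\frac32\delta(j-a)}\big)$$
choices of $(A_j,B_j)$.

Partition $[0,N]$ from the right. From an unmatched level step down by $1$, and from a matched level jump to the start of its run. There are at most $2\kappa N$ unit steps, each allowing $O(1)$ choices. There are at most $N/n+1$ runs, so the number of possible partitions is $2^{O(N(\log n)/n)}$. The runs with $j\ge(1-\eps/2)N$ have total length at least $(\eps/2-2\kappa)N$.

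Hence the binary logarithm of the number of these solutions is at most
$$\Big(2\delta-\frac{\delta\eps}4+O(\kappa)+O_m\Big(\frac{\log n}n\Big)\Big)N.$$
Choose $\kappa$ small, which fixes $m$, and then choose $n$ large. The bound is now less than $(2\delta-\delta\eps/8)N$. This contradicts the choice of our sets of solutions.
\end{proof}

\end{document}
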